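\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\Large Note on polychromatic coloring of hereditary hypergraph families:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\'alv\"olgyi recently used a computer search to obtain hereditary hypergraph families with $m_3\approx\frac83m_2$. We give a short construction that needs no computer and proves more: for every $h\ge2$ there is a hereditary family with
\[
m_2=h\qquad\text{and}\qquad m_3=3(h-1).
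\]
Its building block consists of three triples on six points. We also give a shorter proof of his theorem that weighted transversals have integrality gap $O(h)$ when $m_2\le h$. The bound improves from $5000h$ to $184(h-1)$.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC):} 05C15, 05C65

\medskip

We use the terminology of \cite{III} and consider only finite hypergraphs. The trace of an edge $E$ on a vertex set $X$ is $E\cap X$. A restricted subhypergraph of $\HH$ is formed by choosing a set $X\subseteq V(\HH)$ and keeping some of the traces on $X$. We call a hypergraph $r$-uniform if its edges have exactly $r$ vertices, and $h$-heavy if they have at least $h$. A $k$-coloring of the vertices is polychromatic if no edge misses any of the $k$ colors. A hypergraph with a polychromatic $2$-coloring is $2$-colorable.

A hereditary family $\F$ is one that is closed under taking restricted subhypergraphs. Its threshold $m_k(\F)$ is the smallest $m\ge1$ for which all $m$-heavy members have polychromatic $k$-colorings, or $\infty$ if there is none. By $m_k(\HH)$ we mean the threshold of the hereditary family generated by $\HH$. So $m_2(\HH)\le h$ says that every $X\subseteq V(\HH)$ has a red-blue coloring whose monochromatic traces have at most $h-1$ vertices.

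Berge \cite{Ber72} showed that $m_2=2$ implies $m_k=k$. For larger $m_2$, see the survey \cite{survey}. In a series of three notes, P\'alv\"olgyi found $r$-uniform hypergraphs with $m_2\le h$ and no polychromatic $3$-coloring: first for $h=3$ and $r=5$ \cite{I}, then for $h\ge4$ and $r=2h-1$ \cite{II}, and finally for $h\ge4$ and
\[
r=r(h)=2(h-1)+2\left\lfloor\frac{h-1}{3}\right\rfloor
\]
\cite[Theorem~1]{III}. The last result rests on a $14$-vertex hypergraph with $145$ edges, which was found by computer and is checked by a program on all $2^{14}$ vertex subsets. We prove the following by hand.

\begin{thm}\label{thm:construction}
Let $h\ge2$ and $1\le r\le3h-4$ be integers. There is an $r$-uniform hypergraph $\HH$ such that every $h$-heavy restricted subhypergraph of $\HH$ is $2$-colorable, while no $3$-coloring of $\HH$ is polychromatic. Hence $m_2(\HH)\le h$ and $m_3(\HH)=r+1$.
\end{thm}

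Since $r(h)\le\frac83(h-1)<3h-3$, this contains \cite[Theorem~1]{III}. For the family announced in the abstract, take $r=3h-4$ and, much as in \cite{III}, add a complete $(h-1)$-uniform hypergraph on $2h-3$ new vertices. The new part is not $2$-colorable and has no trace of size $h$, so the result has $m_2=h$ and $m_3=3h-3$.

Our second subject is transversals, the vertex sets that meet all edges. Suppose that $\HH$ has no empty edge and that its vertices have costs $c_v\ge0$. For a vector $x$ indexed by the vertices, write $x(A)=\sum_{v\in A}x_v$. We denote the cost of a cheapest transversal by $\tau_c(\HH)$, and that of a cheapest fractional transversal by
\[
\tau_c^*(\HH)=\min\{c\cdot x:\ x\ge0,\ x(E)\ge1\text{ for all }E\in E(\HH)\}.
\]
The integrality gap $G(h)$ is the supremum of $\tau_c(\HH)/\tau_c^*(\HH)$ subject to $m_2(\HH)\le h$ and $\tau_c^*(\HH)>0$. The next statement is \cite[Theorem~2]{III} with $184(h-1)$ in place of $5000h$.

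\begin{thm}\label{thm:gap}
Let $h\ge2$. If $\HH$ has no empty edge and $m_2(\HH)\le h$, then $\tau_c(\HH)\le184(h-1)\,\tau_c^*(\HH)$ for all nonnegative costs $c$. Moreover,
\[
h-1\le G(h)\le184(h-1).
\]
\end{thm}

As in \cite{III}, this gives small strong $\varepsilon$-nets.

\begin{cor}\label{cor:nets}
Let $m_2(\HH)\le h$ with $h\ge2$, let $\mu$ be a probability measure on $V(\HH)$, and let $0<\varepsilon\le1$. Then the edges of measure at least $\varepsilon$ have a transversal of size at most $184(h-1)/\varepsilon$.
\end{cor}

\begin{proof}
For these edges and unit costs, $\mu/\varepsilon$ is a fractional transversal of cost $1/\varepsilon$.
\end{proof}

\section{The construction}\label{sec:construction}

We build auxiliary hypergraphs $\G_0,\G_1,\ldots$ by repeatedly extending every edge into its own set of new vertices. This type of recursion is familiar from the tree hypergraphs of Pach, Tardos, and T\'oth \cite{PTT09} and their iterated versions; see \cite[Section~2.2]{survey}. The last step, a pigeonhole argument over disjoint copies, follows \cite{III}.

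The vertices will be partitioned into linearly ordered \emph{rows}. An \emph{interval} is a set of consecutive vertices in one row. In a row of six vertices, numbered $1,\ldots,6$, the three \emph{hooks} are
\[
\{1,2,\underline4\},\qquad\{3,4,\underline6\},\qquad\{5,6,\underline2\}.
\]
Each hook consists of two consecutive vertices and an underlined \emph{tip}. Among any two hooks, one contains the tip of the other.

Fix $s\in\{0,1,2\}$. Let $\G_0$ consist of one row of $s$ vertices, and let this row be its only edge (an empty edge if $s=0$). To obtain $\G_{j+1}$ from $\G_j$, add a new row of six vertices for each edge $E$ of $\G_j$, and replace $E$ by the three edges $E\cup T$, where $T$ is a hook of that row. Thus $\G_j$ is $(3j+s)$-uniform.

A red-blue coloring of a vertex set $X$ is \emph{alternating} if, along each row, the vertices of $X$ alternate in color. Under such a coloring, a monochromatic trace of an interval has at most one vertex.

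\begin{lem}\label{lem:tree}
The following hold for every $j\ge0$.
\begin{enumerate}
\item In every $3$-coloring of $\G_j$, some edge or some interval of size three misses a color.
\item Every $X\subseteq V(\G_j)$ has an alternating coloring in which each monochromatic trace of an edge has at most $j+1$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
For the first assertion, suppose that every interval of size three contains all three colors. The edge of $\G_0$ has at most two vertices, so it misses a color, say green. Every row of six vertices is colored with period three, so its green vertices are $\{3,6\}$, $\{2,5\}$, or $\{1,4\}$. These sets are avoided by the first, second, and third hook, respectively. Hence at every step of the construction, an edge that misses green extends to an edge that misses green.

We prove the second assertion by induction. It holds for $\G_0$, whose edge is an interval. Given $X\subseteq V(\G_{j+1})$, color $X\cap V(\G_j)$ by the induction hypothesis. Now take an edge $E$ of $\G_j$, and color the vertices of $X$ in its new row alternately. A monochromatic trace of a hook contains at most one of the two consecutive vertices. So it has size at most two, and if it has size two, then it contains the tip. Since among any two hooks one contains the tip of the other, any two monochromatic hook traces of size two in this row intersect. Therefore \emph{they all have the same color}.

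If $E\cap X$ is empty, then a monochromatic trace of an edge $E\cup T$ has at most $2\le j+2$ vertices. Otherwise $E\cap X$ contains, say, a red vertex. Swap the two colors in the new row if necessary, so that no hook in it has an all-red trace of size two. A monochromatic trace of $E\cup T$ must be red, and so it has at most $j+1$ vertices in $E$ and at most one in $T$. Different edges $E$ have different new rows, so these choices do not interfere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Write $r=3q+s$ with $s\in\{0,1,2\}$. From $r\le3h-4$ we get $q+1\le h-1$. To form $\HH$, take $3q+1$ disjoint copies of $\G_q$, and add as an edge every $r$-set that is a union of at most $q+1$ intervals. This hypergraph is $r$-uniform.

Suppose that some $3$-coloring of $\HH$ is polychromatic. By Lemma~\ref{lem:tree}, each copy contains an interval of size three that misses a color, and $q+1$ of these intervals miss the same color. Shorten one of the $q+1$ intervals to $s$ vertices. Their union is then an edge that misses this color, which is impossible.

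Given $X\subseteq V(\HH)$, use the alternating coloring of Lemma~\ref{lem:tree} in each copy. A monochromatic trace of an edge of a copy has at most $q+1$ vertices. The same is true for an added edge, since each of its intervals contributes at most one vertex. Hence $m_2(\HH)\le h$. Finally, $m_3(\HH)=r+1$, because $\HH$ is $r$-heavy and no trace has more than $r$ vertices.
\end{proof}

\section{The weighted transversal gap}\label{sec:gap}

The lower bound on $G(h)$ comes from the same example as in \cite{III}. The complete $(h-1)$-uniform hypergraph on $n$ vertices has $m_2\le h$. A transversal omits at most $h-2$ vertices, while the constant vector $1/(h-1)$ is a fractional transversal. With unit costs we get $G(h)\ge(h-1)(n-h+2)/n$, and we let $n\to\infty$.

For the upper bound we keep three ideas from \cite{III}: pass to a subhypergraph with the worst ratio, sample according to an optimal fractional transversal, and telescope from the cheap vertices to the expensive ones. The difference is that we treat one vertex at a time, using a soft maximum whose scale is the cost of that vertex. This removes the rounding of costs, the disjoint copies, the repeated draws, the dual packings, and the tail and union bounds. The underlying technique is known in other settings. Chatterjee \cite{Cha05} replaces variables one by one inside a soft maximum, and Steinke and Ullman \cite{SU17} bound expected maxima through the stability of exponential weights.

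Put $d=h-1$. Let the vertex set be $[n]=\{1,\ldots,n\}$, and assume for now that $0<c_1\le\dots\le c_n$. For $A\subseteq[n]$, let $\HH_A$ consist of the edges disjoint from $A$, and let $\one_A$ be the indicator vector of $A$. For $z\in[0,1]^n$ define
\[
f(A,z)=\max\{c\cdot y:\ 0\le y\le z,\ y(E)\le d\text{ for all }E\in E(\HH_A)\}.
\]
Such a vector $y$ is light on every edge that avoids $A$, and we will subtract a multiple of it from a fractional transversal. The function $f$ is nondecreasing in $A$ and in $z$. It is concave in $z$, as one sees by averaging optimal vectors. Changing $z_i$ from $1$ to $0$ lowers $f$ by at most $c_i$, as one sees by setting $y_i=0$.

\begin{lem}\label{lem:sample}
Let $X\subseteq[n]$ contain each $i$ independently with probability $p_i\le1/12$. Then
\[
\EE\max_{B\subseteq X}f(X\setminus B,\one_B)\le\EE f(X,3p)+\frac{c\cdot p}{4}.
\]
\end{lem}

\begin{proof}
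We write $\log$ for the logarithm to base $16$. For $0\le i\le n$ and $t>0$, put
\[
z^i=(3p_1,\ldots,3p_i,0,\ldots,0),\qquad
\Phi_i(t)=\EE\Bigl[\,t\log\sum_{B\subseteq X\setminus[i]}16^{f(X\setminus B,\,z^i+\one_B)/t}\Bigr].
\]
The left side of the lemma is at most $\Phi_0(c_1)$, and $\Phi_n(c_n)=\EE f(X,3p)$. Each $\Phi_i$ is nondecreasing in $t$, because $(\sum_Ba_B^{1/t})^t$ is nondecreasing in $t$ for any positive numbers $a_B$. Since the costs are sorted, it is enough to show that for $1\le i\le n$,
\begin{equation}\label{eq:step}
\Phi_{i-1}(c_i)-\Phi_i(c_i)\le c_ip_i/4.
\end{equation}

Condition on $Y=X\setminus\{i\}$. For $B\subseteq Y\setminus[i]$ and $0\le u\le1$, let
\[
g_B(u)=\frac1{c_i}f\bigl(Y\setminus B,\ z^{i-1}+\one_B+u\one_{\{i\}}\bigr),\qquad
S(u)=\sum_{B\subseteq Y\setminus[i]}16^{g_B(u)}.
\]
Define $S'(u)$ in the same way, but with $i$ added to the first argument of $f$. If $i\notin X$, the sums inside $\Phi_{i-1}(c_i)$ and $\Phi_i(c_i)$ are $S(0)$ and $S(3p_i)$. If $i\in X$, they are $S'(0)+S(1)$ and $S'(3p_i)$, where $S(1)$ accounts for the subsets that contain $i$. Monotonicity gives $S'(3p_i)\ge S'(0)\ge S(0)$. So, conditionally on $Y$, the left side of \eqref{eq:step} is at most $c_i$ times
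\begin{equation}\label{eq:change}
p_i\log\Bigl(1+\frac{S(1)}{S(0)}\Bigr)-(1-p_i)\log\frac{S(3p_i)}{S(0)}.
\end{equation}

Let $\delta$ be the average of the numbers $\delta_B=g_B(1)-g_B(0)\in[0,1]$ with weights $16^{g_B(0)}/S(0)$. By convexity $16^{\delta_B}\le1+15\delta_B$, so
\[
\log\Bigl(1+\frac{S(1)}{S(0)}\Bigr)\le\log(2+15\delta)\le\frac14+\frac{15\delta}{2\ln16}\le\frac14+\frac{11}4\delta.
\]
Since $g_B$ is concave, $g_B(3p_i)-g_B(0)\ge3p_i\delta_B$. Jensen's inequality and $p_i\le1/12$ then give
\[
(1-p_i)\log\frac{S(3p_i)}{S(0)}\ge(1-p_i)\,3p_i\delta\ge\frac{11}4p_i\delta.
\]
Thus \eqref{eq:change} is at most $p_i/4$, and averaging over $Y$ proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Removing the vertices of cost zero, together with the edges through them, changes neither optimum. So assume that all costs are positive and that there is an edge. Let $R$ be the largest value of $\tau_c/\tau_c^*$ over the nonempty sets of edges of $\HH$, and replace $\HH$ by a set of edges attaining it. Suppose for a contradiction that $R>184d$.

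Let $x$ be an optimal fractional transversal and put $C=c\cdot x>0$. Any set $A$, together with a transversal of $\HH_A$, is a transversal of $\HH$. Hence
\begin{equation}\label{eq:extremal}
RC\le c(A)+R\,\tau_c^*(\HH_A).
\end{equation}
For $A=\{i\}$ we have $\tau_c^*(\HH_A)\le C-c_ix_i$, so \eqref{eq:extremal} gives $x_i\le1/R$. We may therefore take a random set $X$ as in Lemma~\ref{lem:sample} with $p=8dx$. Its expected cost is $c\cdot p=8dC$.

Color $X$ red and blue so that monochromatic traces have at most $d$ vertices, and let $B$ be a color class of largest cost. An edge disjoint from $X\setminus B$ has at most $d$ vertices in $B$. Thus $f(X\setminus B,\one_B)=c(B)\ge c(X)/2$, and Lemma~\ref{lem:sample} yields
\[
\EE f(X,24dx)\ge4dC-2dC=2dC.
\]
If $y$ attains $f(X,24dx)$, then $(24dx-y)/(23d)$ is nonnegative and has sum at least $1$ on every edge of $\HH_X$. Consequently $\EE\,\tau_c^*(\HH_X)\le\frac{22}{23}C$. Taking $A=X$ in \eqref{eq:extremal} and averaging, we obtain
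\[
RC\le8dC+\frac{22}{23}RC.
\]
This means $R\le184d$, a contradiction.
\end{proof}

An extension to proper colorings with more colors is stated without proof in \cite[Theorem~4]{III}. In our argument it requires only different constants, and the corresponding $\varepsilon$-nets follow as in Corollary~\ref{cor:nets}.

\begin{thm}\label{thm:proper}
Let $h,k\ge2$. Suppose that $\HH$ has no empty edge and that each of its $h$-heavy restricted subhypergraphs has a $k$-coloring without monochromatic edges. Then $\tau_c(\HH)\le8k4^k(h-1)\,\tau_c^*(\HH)$ for all nonnegative costs $c$.
\end{thm}

\begin{proof}
Put $b=4^k$ and $K=b/(2k)\ge4$. In the proof of Lemma~\ref{lem:sample}, replace $16$ by $b$ and $3p$ by $Kp$, and assume $p_i\le1/K$. The last two estimates become
\[
\log_b\bigl(2+(b-1)\delta\bigr)\le\frac1{2k}+\frac34K\delta
\qquad\text{and}\qquad
(1-p_i)Kp_i\delta\ge\frac34Kp_i\delta.
\]
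So the lemma holds with right side $\EE f(X,Kp)+c\cdot p/(2k)$. Define $R$, $x$, and $C$ as before, and suppose that $R>4kd(2b-1)$. Then $p=4kdx$ satisfies $p_i\le1/K$. The costliest of $k$ color classes has cost at least $c(X)/k$, so $\EE f(X,2bdx)\ge2dC$. If $y$ attains $f(X,2bdx)$, then $(2bdx-y)/((2b-1)d)$ is a fractional transversal of $\HH_X$. Now \eqref{eq:extremal} gives $R\le4kd+\frac{2b-2}{2b-1}R$, contrary to our assumption.
\end{proof}

\end{document}
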